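# Vortex Dynamics in Superconductors with Smooth Disorder: Rigid Core Levels, Vanishing Friction and the Full Magnus Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forces on a slowly moving vortex in a two-dimensional s-wave superconductor with smooth disorder are derived from the Bogoliubov–de Gennes equation. No relaxation time, random-matrix assumption or disorder average is used. The impurity potential may greatly exceed the energy gap, and the core may contain many independent scatterers. The product $\omega_0\tau_{tr}$ of the core level spacing and the transport time may be arbitrarily small. We prove that all low-lying level spacings, including the minigap, stay close to their clean values in every sample and at every vortex position. The linear friction therefore vanishes at zero temperature, and the mean transverse force coefficient is exactly $\pi\hbar$ times the mean electron density. Both results persist when the low core levels are occupied. For localized potentials comparable to the Fermi energy, the minigap is protected by a criterion on classical trajectories alone.

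## I. Introduction

The low-frequency transport of a type-II superconductor is set by the forces on its moving vortices. For a clean sample at zero temperature these forces are agreed upon. There is no friction, and the transverse force is the Magnus force, fixed by the electron density. The effect of impurities has long been disputed.

In one picture the transverse force is a Berry phase effect which impurities cannot change [1–3]. Ao and Zhu [1] developed this picture from the BCS theory and found that impurities only add friction. Their argument assumes random phases for the disordered eigenfunctions. In the other picture, the quasiparticles bound to the core lose momentum to the impurities and cancel most of the Magnus force [4,5].

Later work has mostly supported the second picture when the scattering rate exceeds the core level spacing $\omega_0$ [6,7]. In two dimensions the core levels are discrete. Short-range impurities drive them close together as the vortex moves [8–10], and the resulting Landau–Zener transitions reproduce the quasiclassical friction [11]. We know of no proof that the Magnus force survives any disorder with $\omega_0\tau\ll1$.

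The quantities at issue are the coefficients in the velocity-dependent force on a vortex at $\mathbf R=(X,Y)$,

$$\mathbf F=-B\,\dot{\mathbf R}\times\hat z-\eta\,\dot{\mathbf R}. \tag{1}$$

Pinning forces and the vortex mass are not considered. With $n$ the electron density, the second picture gives

$$B=\pi\hbar n\,\frac{(\omega_0\tau)^2}{1+(\omega_0\tau)^2},\qquad \eta=\pi\hbar n\,\frac{\omega_0\tau}{1+(\omega_0\tau)^2}. \tag{2}$$

We prove that, for a class of smooth potentials with $\omega_0\tau_{tr}\to0$, the mean value of $B$ is $\pi\hbar n$ and $\eta=0$. For this class the insensitivity claimed in Ref. [1] becomes a theorem, and the impurity friction predicted by both pictures is absent.

The physical reason is that a core quasiparticle retraces one curved path, so smooth disorder deforms its slow precession without randomizing it. A single precession orbit gives a single ladder of levels, and particle–hole symmetry fixes the position of that ladder. The description by precessing trajectories is due to Stone, Kopnin and Volovik [5,12]. Our proof is related to the averaging method for spectral clusters [13]. The link between Berry phase and density, up to an integer, goes back to Refs. [2,14]. The new step is control of individual level spacings in a potential far larger than both $\omega_0$ and the gap.

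Section II states the model and results. Section III treats the Andreev equation on curved trajectories. Section IV proves the rigidity of the levels, and Sec. V derives the forces. Experiments and limitations are discussed in Sec. VI, and we conclude in Sec. VII. Operator estimates are collected in the Appendix.

## II. Smooth Disorder and Main Results

### A. Formulation of the Problem

We set $\hbar=1$ and measure energies in units of the bulk gap $\Delta_\infty$ and lengths in units of $\xi=v_F/\Delta_\infty$. The small parameter is

$$h=1/k_F\xi=\Delta_\infty/2E_F .$$

The Bogoliubov–de Gennes Hamiltonian is

$$H=h^{-1}K\tau_z+D,\qquad K=\tfrac12(\hat p^2-1)+V(x),\qquad D=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}, \tag{3}$$

with $\hat p=-ih\nabla$. The physical impurity potential is $2E_FV$.

The clean vortex has a smooth pair potential $\Delta_0(x)=f(r)e^{i\varphi}$. We assume $f>0$ for $r>0$ and $\partial_r^j(f-1)=O(r^{-1-j})$ at large $r$. An example is $f=\tanh r$.

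We use two published results on the clean vortex.

**(i)** In a window $|E|\le E_0$ independent of $h$, the eigenvalues are simple and separated by at least a constant times $h$. Those nearest zero are $\pm\omega_0/2$, where [15]

$$\omega_0\simeq h\hat\omega,\qquad \hat\omega=\frac{\int_0^\infty (f/r)\,e^{-2\int_0^r f}\,dr}{\int_0^\infty e^{-2\int_0^r f}\,dr}. \tag{4}$$

**(ii)** At zero temperature $B=\pi n_0$, where $n_0$ is the bulk electron density [1,3].

The disorder fills the plane and has correlation length $d$, with $h^q\le d\le1$ for some fixed $q<1/3$. It may also modulate the pair potential, so that $\Delta(x)=[1+U(x)]\Delta_0(x-\mathbf R)$ with $U$ real. For every multi-index $\alpha$ we assume

$$|\partial^\alpha V|\le C_\alpha\,\epsilon\, d^{\,2-|\alpha|},\qquad |\partial^\alpha U|\le C_\alpha\,\epsilon\, d^{\,1-|\alpha|},\qquad \epsilon\le\frac{\epsilon_0}{\ln^2(1/h)} . \tag{5}$$

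Thus $\epsilon$ measures the curvature of the potential, and Eq. (5) prevents trajectories from focusing within the core. No statistical property is assumed.

The forces are defined as in Eqs. (47), (48) and (52) of Ref. [1]. Let $P$ project on the negative-energy states, and let $\nu_m$ denote the occupation numbers. Then

$$B(\mathbf R)=-\Omega_{XY},\qquad \Omega_{ab}=i\,\mathrm{Tr}\,P[\partial_aP,\partial_bP], \tag{6}$$

$$J(\omega)=\frac\pi4\sum_{m,n}\delta(\omega-|E_m-E_n|)\,|\nu_m-\nu_n|\,|\langle m|\nabla_{\mathbf R}H|n\rangle|^2,\qquad \eta=\lim_{\omega\to0^+}\frac{J(\omega)}{\omega}. \tag{7}$$

### B. Results

**Theorem 1.** *There are positive constants $\epsilon_0,h_0,E_1,C$, depending only on $f$, $q$ and the $C_\alpha$, such that the following holds for $h<h_0$, every $V,U$ obeying Eq. (5), and every $\mathbf R$. The eigenvalues of $H$ with $|E|\le E_1$ are simple, and each continues a clean eigenvalue $E^0$. Any two of them satisfy*

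$$\left|\frac{E_m-E_n}{E^0_m-E^0_n}-1\right|\le C\epsilon . \tag{8}$$

*In particular, the minigap is $\tfrac12\omega_0[1+O(\epsilon)]$.*

**Theorem 2.** *Under the same conditions, at zero temperature $J(\omega)=0$ for $0<\omega<\omega_0(1-C\epsilon)$, so that $\eta=0$. Moreover, as $\ell\to\infty$ at fixed $h$,*

$$\int_{|\mathbf R|<\ell}B(\mathbf R)\,d^2R=\pi\int_{|x|<\ell}n(x)\,d^2x+O(\ell\ln\ell), \tag{9}$$

*where $n(x)$ is the electron density of the same sample without the vortex. Both $\eta=0$ and Eq. (9) remain true for any fixed occupation of the levels with $|E^0|\le E_1/2$.*

For a statistically homogeneous medium, Eq. (9) says that $\overline B=\pi\hbar\,\overline n$, with no correction in $\epsilon$ or $h$. Theorem 3 in Sec. IV.C extends the protection of the minigap to localized potentials of order $E_F$.

### C. Comparison with the Relaxation Time Approximation

Take $V=\epsilon d^2v(x/d)$, where $v$ is a bounded, smooth, isotropic random function with zero mean and short-range correlations. The direction of an electron then diffuses at the transport rate

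$$\frac1{\tau_{tr}}=\frac12\int_{-\infty}^{\infty}\overline{\partial_2V(0,0)\,\partial_2V(t,0)}\;dt=c_v\,\epsilon^2d^3,$$

with $c_v$ a numerical constant. For the largest $\epsilon$ allowed by Eq. (5), as $h\to0$,

$$\omega_0\tau_{tr}\sim\frac{h}{\epsilon^2d^3}\to0,\qquad \frac{\text{potential}}{\Delta_\infty}\sim\frac{\epsilon d^2}{h}\to\infty . \tag{10}$$

The core contains of order $d^{-2}$ independent scatterers. The elementary bound on eigenvalue shifts would protect the minigap only for potentials below $\omega_0/2$.

Equation (2) with $\tau=\tau_{tr}$ gives $B/\pi n\to0$ in this regime, whereas the true mean value is 1. Coherence factors may make the appropriate $\tau$ longer than $\tau_{tr}$ for small-angle scattering. However, no finite $\tau>0$ in Eq. (2) gives $\eta=0$.

## III. Andreev States on Curved Trajectories

### A. Trajectories and the Matching Function

Put the vortex at the origin and switch on the disorder through

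$$V_\lambda=\lambda V,\qquad \Delta_\lambda=\Delta_0+\lambda\Delta_1,\qquad 0\le\lambda\le1 .$$

In the setting of Sec. II, $\Delta_1=U\Delta_0$. The classical Hamiltonian is $k(x,p)=\frac12(p^2-1)+V_\lambda$. We write $\{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb$ and $\dot a=\{k,a\}$.

A smooth scalar or matrix function $a(x,p)$ belongs to the class $\mathcal T(A)$ if

$$|\partial^\alpha a|\le C_\alpha\,A\,d^{-|\alpha|}(1+r)^{m_\alpha}\quad\text{for all }\alpha, \tag{11}$$

with constants independent of $h,d,\epsilon,\lambda$. Each derivative thus costs a factor $1/d$. Polynomial growth will be harmless because core states decay exponentially.

The proof uses three conditions, each required uniformly in $\lambda$ and $h$.

**Condition (a).** The functions $V_\lambda$, $\nabla V_\lambda$ and $\Delta_\lambda$ are bounded. Both $\nabla\nabla V_\lambda$ and $\nabla\Delta_\lambda$ lie in $\mathcal T(1)$ with $m_\alpha=0$. Outside a fixed disc $r<r_0$,

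$$|V_\lambda|\le\tfrac1{10},\qquad |\Delta_\lambda|\ge\tfrac34,\qquad|\nabla\Delta_\lambda|\le\tfrac1{10}.$$

**Condition (b).** We have $1-2V_\lambda-x\cdot\nabla V_\lambda\ge c>0$, and the Jacobian matrix of the following coordinates lies in $\mathcal T(1)$.

The inequality gives $d(x\cdot p)/dt\ge c/2$ for energies $e=k$ with $|e|<c/4$. Each such trajectory therefore has exactly one point of closest approach to the origin. Let $t$ be the time measured from that point. Let $\theta$ be the direction of $p$ there and $L=x\times p$ the angular momentum there.

On the surface $x\cdot p=0$ one has $p\cdot dx=L\,d\theta$. Hence $(e,t)$ and $(L,\theta)$ are canonical pairs. The Jacobian has unit determinant, so its inverse also lies in $\mathcal T(1)$. Since $1+r$ is comparable to $1+|t|+|L|$, the classes (11) can be read in either set of coordinates.

To state the third condition, consider the Andreev equation along a trajectory with $e=0$:

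$$\dot w=-i\tau_z(D-E)\,w,\qquad |E|\le\tfrac14 . \tag{12}$$

It preserves the form $w=(u,u^*)^T$, for which $\dot u=iEu-i\Delta u^*$. With $u=|u|e^{i\beta}$ and $Z=\Delta e^{-2i\beta}$,

$$\dot\beta=E-\mathrm{Re}\,Z,\qquad \frac{d}{dt}\ln|u|=\mathrm{Im}\,Z . \tag{13}$$

Outside the disc $r<r_0$, put $\zeta=2\beta-\arg\Delta-\pi/2$. Then

$$\dot\zeta=2|\Delta|\sin\zeta+2E-\frac{d}{dt}\arg\Delta,\qquad \frac{d}{dt}\ln|u|=-|\Delta|\cos\zeta .$$

By (a), the first term in $\dot\zeta$ dominates at the ends of the arcs $|\zeta|\le\pi/3$ and $|\zeta-\pi|\le\pi/3$. The backward flow maps the first arc into itself and contracts it. The forward flow does the same for the second arc.

There is therefore a solution $u_+$, unique up to a real factor, that stays in the first arc as $t\to+\infty$. Likewise $u_-$ stays in the second arc as $t\to-\infty$. We normalize $|u_\pm(0)|=1$. The time spent inside the disc is bounded, so

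$$|u_+(s)|\le Ce^{-(s-t)/4}|u_+(t)|\qquad(s\ge t\ge0), \tag{14}$$

and similarly for $u_-$ at negative times.

Define the matching function

$$W(\theta,L,E)=\sin[\beta_+(0)-\beta_-(0)] .$$

It vanishes exactly when the trajectory carries a bound state of energy $E$. Its overall sign will not matter. If the trajectory misses the disc, the two solutions lie in opposite arcs and $|W|\ge1/2$.

Varying Eq. (13) gives $\frac{d}{dt}(|u|^2\delta\beta)=\frac12w^\dagger(\delta E-\delta D)w$, and hence

$$\delta\beta_+(t)=\frac1{2|u_+(t)|^2}\int_t^\infty w_+^\dagger(\delta D-\delta E)\,w_+\,ds . \tag{15}$$

The formula for $\delta\beta_-$ is the same with $-\infty$ as the upper limit. Differentiating repeatedly and using Eq. (14), we find that the first derivatives of $\beta_\pm$ on $\pm t\ge0$ lie in $\mathcal T(1)$. So do those of $W$.

**Condition (c).** For each $|E|\le E_0$, the zeros of $W$ form one closed curve $L=L_0(\theta)$, and $|W|\ge c\min(1,|L-L_0|)$.

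We may decrease $E_0$ so that $E_0\le1/4$ and both (i) and (c) hold. On the curve, let $w_0$ be the bound state with $\int w_0^\dagger w_0\,dt=1$, and put

$$\kappa(\theta)=\int w_0^\dagger\,(\partial_LD)\,w_0\,dt . \tag{16}$$

By Eq. (15), $|\kappa|$ is comparable to $|\partial_LW|$. It is therefore bounded away from zero. Both $\kappa$ and $L_0'$ lie in $\mathcal T(1)$.

### B. Clean Limit

By rotational symmetry take $\theta=0$, so that $x=(t,-L)$ and

$$D=(f/r)(t\tau_x+L\tau_y).$$

The operator $\mathcal A=-i\tau_z\partial_t+D$ obeys $\tau_y\mathcal A+\mathcal A\tau_y=2Lf/r$. A zero mode must then satisfy $L\int(f/r)\,w^\dagger w\,dt=0$, which forces $L=0$.

At $L=0$ there is a zero mode $w_0\propto\exp(-\int_0^{|t|}f)$ with $\tau_y=-1$. It has $\kappa=-\hat\omega\ne0$. Thus (c) holds at $E=0$, and by continuity for small $|E|$.

### C. Smooth Disorder

Assume Eq. (5), and cut $V$ off smoothly between the radii $\rho$ and $2\rho$, where $\rho=\rho_0\ln(1/h)$. The constant $\rho_0$ is fixed in Sec. IV.C, where the tail is restored. We choose $\epsilon_0$ so that $\epsilon\rho^2$ is small. Condition (a) is immediate.

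For (b), note that $|x\cdot\nabla V|\le C\epsilon\rho\ll1$. A trajectory spends a time $O(\rho)$ in the potential. Its variations obey $\ddot y=-(\nabla\nabla V_\lambda)y$, with $|\nabla\nabla V_\lambda|\le C\epsilon$. Because $\epsilon\rho^2$ is small, the propagator of this equation grows at most linearly in time.

Variations of order $j$ obey the same equation with sources containing at most $j+1$ derivatives of $V$. By induction they are bounded by $d^{1-j}$ times a polynomial. This proves (b).

For (c), differentiate the trajectory with respect to $\lambda$ at fixed $(t,e,\theta,L)$. The source is $\nabla V\in\mathcal T(\epsilon d)$, so $\partial_\lambda x\in\mathcal T(\epsilon d)$. Also $\Delta_1\in\mathcal T(\epsilon d)$. Equation (15) then gives $\partial_\lambda W\in\mathcal T(\epsilon d)$.

For bounded $L$, both $W$ and $\partial_LW$ consequently differ from their clean values by $O(\epsilon)$. For large $L$ we have $|W|\ge1/2$. Condition (c) follows from Sec. III.B.

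## IV. Rigidity of the Core Levels

Throughout this section (a)–(c) hold, and $\psi$ is a normalized eigenfunction of the full operator $H$ with $|E|\le E_0$. We denote by $\hat a$ the Weyl quantization of $a(x,p)$ and write $\langle a\rangle=\langle\psi|\hat a|\psi\rangle$.

The Appendix shows that $\|e^{\gamma r}\psi\|\le C$ for a fixed $\gamma>0$. It also shows that $\langle a\rangle=O(A)$ for $a\in\mathcal T(A)$.

The notation $\langle\mathcal T(A)\rangle$ will mean the expectation of a Hermitian symbol in that class, up to an error $O(Ah^M)$ with $M$ as large as desired. The symbol does not depend on $\psi$. It depends on $E$ only in the first identity below, and there linearly.

### A. Three Virial Identities

*First identity.* If a Hermitian $a\in\mathcal T(A)$ vanishes on the Fermi surface $k=0$, then

$$\langle a\rangle=\langle\mathcal T(Ah/d)\rangle . \tag{17}$$

To see this, write $a=kb$ with $b\in\mathcal T(A/d)$. The operator $\frac12(K\hat b+\hat bK)$ has symbol $kb$, with corrections in $\mathcal T(Ah^2/d^3)$. Now use the eigenvalue equation in the form $K\psi=h\tau_z(E-D)\psi$. If $a$ vanishes in a fixed neighborhood of $k=0$, then $b\in\mathcal T(A)$, and the factor $1/d$ in Eq. (17) is absent.

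*Second identity.* For a Hermitian $Q\in\mathcal T(A)$ supported in $|k|<c/4$, define

$$\mathcal D_EQ=\dot Q+i\left[(D-E)\tau_zQ-Q\tau_z(D-E)\right].$$

The operator $i(H-E)\tau_z\hat Q-i\hat Q\tau_z(H-E)$ has zero expectation, and its leading symbol is $\mathcal D_EQ$. The first corrections are of the forms $h\,\partial D\,\partial Q$ and $h^2\partial^3V\,\partial^3Q$. Their sizes are $Ah/d$ and $Ah^2/d^4$. Since $h\le d^3$,

$$\langle\mathcal D_EQ\rangle=\langle\mathcal T(Ah/d)\rangle . \tag{18}$$

For solutions of Eq. (12), direct differentiation gives

$$\frac{d}{dt}\,(w^\dagger Qw)=w^\dagger(\mathcal D_EQ)\,w . \tag{19}$$

*Third identity.* Let $S$ be a real scalar supported in $|k|<c/4$, with $S$ and $\nabla S$ in $\mathcal T(A)$. We expand $\langle\psi|\,ih^{-1}[H,\hat S]\,|\psi\rangle=0$. Only odd orders occur in this commutator. The first corrections are $h\,\partial^3V\,\partial^3S$ and $h^2\partial^3D\,\partial^3S$, of sizes $Ah/d^3$ and $Ah^2/d^4$. Therefore

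$$h^{-1}\langle\dot S\tau_z\rangle+\langle\{D,S\}\rangle=\langle\mathcal T(Ah/d^3)\rangle . \tag{20}$$

### B. Neighboring Levels Have Nearly Equal Expectation Values

**Lemma.** *Let $a\in\mathcal T(A)$ be Hermitian and let $|E_*|\le E_0$. There is a number $c_a$, independent of $\psi$, such that*

$$\langle a\rangle=c_a+O\!\left(Ad^{-1}|E-E_*|\right)+O(Ah^2). \tag{21}$$

*Proof.* We decompose $a$ into a constant and terms controlled by the three identities. All Andreev solutions below are taken at energy $E_*$.

*Step 1: averaging over the precession.* On the curve $L=L_0(\theta)$ put $\bar a(\theta)=\int w_0^\dagger a\,w_0\,dt$. Define

$$c_0=\frac{\oint\bar a\,\kappa^{-1}d\theta}{\oint\kappa^{-1}d\theta},\qquad S_0'(\theta)=\frac{\bar a-c_0}{\kappa},\qquad S_0(0)=0 .$$

Then $S_0$ is periodic, and both $S_0$ and $S_0'$ lie in $\mathcal T(A)$. On $e=0$ consider

$$\Gamma=a-c_0-S_0'\,\partial_LD\in\mathcal T(A).$$

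By construction,

$$\int w_0^\dagger\,\Gamma\,w_0\,dt=0\qquad\text{on }L=L_0(\theta). \tag{22}$$

This step uses the fact that there is only one curve. Several curves would in general require different constants $c_0$.

*Step 2: solving $\mathcal D_{E_*}Q=\Gamma$ on $e=0$.* A component $\Gamma_z\tau_z$ is produced by $Q=\tau_z\int_0^t\Gamma_z\,ds$. The remaining components lie in the span of $1,\tau_x,\tau_y$, which $\mathcal D_{E_*}$ preserves. Matrices in this span correspond one-to-one to real quadratic forms $Q[u]=w^\dagger Qw$ with $w=(u,u^*)^T$.

For $t\ge0$ write $u=e^{i\beta_+}(y_1+iy_2)$, and let $Z=\Delta e^{-2i\beta_+}$. Equation (12) becomes

$$\dot y_1=\sigma y_1+gy_2,\qquad\dot y_2=-\sigma y_2,\qquad \sigma=\mathrm{Im}\,Z,\quad g=-2\,\mathrm{Re}\,Z .$$

By Eq. (19), the coefficients of $Q[u]=Q_{11}y_1^2+2Q_{12}y_1y_2+Q_{22}y_2^2$ must obey

$$\dot Q_{11}+2\sigma Q_{11}=\Gamma_{11},\qquad \dot Q_{12}+gQ_{11}=\Gamma_{12},\qquad \dot Q_{22}-2\sigma Q_{22}+2gQ_{12}=\Gamma_{22}. \tag{23}$$

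Integrate the first equation backward from infinity and the other two forward from $t=0$. The integrating factors are either 1 or $|u_+(s)|^2/|u_+(t)|^2$ with $s\ge t$. Equation (14) controls these factors and their derivatives.

The solution on $t\ge0$ therefore obeys the bounds (11), provided that its initial value does and that it satisfies one constraint. The same holds on $t\le0$. At $t=0$ the two constraints are

$$Q[u_+]=I_+\equiv-\int_0^\infty\Gamma[u_+]\,dt,\qquad Q[u_-]=I_-\equiv\int_{-\infty}^0\Gamma[u_-]\,dt .$$

Regard $u_\pm=u_\pm(0)$ as unit vectors in the plane, so that $u_-\times u_+=W$. Both constraints are met by the initial value

$$Q[u]=I_-|u|^2+\frac{I_+-I_-}{W}\,(u_-\times u)(u_+\cdot u). \tag{24}$$

This expression does not depend on the signs of $u_\pm$, so it is single valued.

By Eq. (22), $I_+-I_-$ vanishes wherever $W$ does. Near that curve, divide both functions by $L-L_0$. The first quotient lies in $\mathcal T(A/d)$. The second lies in $\mathcal T(1)$ and is bounded away from zero by (c). Hence the initial value (24) is smooth, and $Q\in\mathcal T(A/d)$. The differential equation shows that $\dot Q\in\mathcal T(A/d)$ as well.

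*Step 3: leaving the Fermi surface.* Let $\chi(e)$ be a smooth cutoff supported in $|e|<c/4$ and equal to 1 near zero. Extend the functions just found by

$$S=\chi(e)S_0(\theta),\qquad Q\to\chi(e)\,Q(t,\theta,L).$$

Then $\dot S=0$, and $\{D,S\}=S_0'\,\partial_LD$ on $e=0$. Consequently

$$a=c_0+\{D,S\}+\mathcal D_{E_*}Q+a',$$

where $a'\in\mathcal T(A/d)$ vanishes on $k=0$.

Apply Eqs. (20), (18) and (17) to the last three terms. Replacing $E$ by $E_*$ in the latter two costs $O(Ad^{-1}|E-E_*|)$. We obtain

$$\langle a\rangle=c_0+\langle a_1\rangle+O\!\left(Ad^{-1}|E-E_*|\right)+O(Ah^2),$$

with a Hermitian $a_1\in\mathcal T(Ah/d^3)$ that is independent of $\psi$ and $E$.

Since $h/d^3\le h^{1-3q}$ and $q<1/3$, finitely many repetitions reduce the remaining symbol to size $Ah^2$. Adding the constants obtained along the way gives Eq. (21). ∎

### C. Level Velocities

The discrete eigenvalues can be labeled as analytic branches in $\lambda$ [16].

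**Theorem 3.** *Assume (a)–(c), with $V\in\mathcal T(\epsilon d^2)$, $\Delta_1\in\mathcal T(\epsilon d)$ and $\epsilon\le1$. For small $h$, any two branches in the window $|E|\le E_0$ obey*

$$\left|\frac{d}{d\lambda}(E_m-E_n)\right|\le C\epsilon\left(|E_m-E_n|+h^2\right). \tag{25}$$

*Proof.* The Hellmann–Feynman formula is

$$\frac{dE}{d\lambda}=h^{-1}\langle V\tau_z\rangle+\langle\partial_\lambda D\rangle .$$

The first term appears to be large. To treat it, take

$$S=\chi(e)\int_0^tV(x(s))\,ds .$$

Then $\dot S=\chi V$, and both $S$ and $\nabla S$ lie in $\mathcal T(\epsilon d)$. Equation (20) gives $h^{-1}\langle\chi V\tau_z\rangle=\langle\mathcal T(\epsilon d)\rangle$.

The remainder $(1-\chi)V$ vanishes near $k=0$, so the first identity gives $h^{-1}\langle(1-\chi)V\tau_z\rangle=\langle\mathcal T(\epsilon d^2)\rangle$. Finally, $\partial_\lambda D\in\mathcal T(\epsilon d)$.

The Lemma with $A=\epsilon d$ now yields

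$$\frac{dE}{d\lambda}=F(E_*,\lambda,h)+O(\epsilon|E-E_*|)+O(\epsilon h^2),$$

with the same number $F$ for all branches. Choose $E_*=E_n$ and subtract the equations for $E_m$ and $E_n$. ∎

The map $\psi\to i\tau_y\psi^*$ reverses the sign of the energy. Applying Eq. (25) to the pair $\pm E$ gives

$$|dE/d\lambda|\le C\epsilon(|E|+h^2).$$

A branch with $|E|\le\frac12E_0e^{-C\epsilon}$ at one value of $\lambda$ therefore stays in the window for all $\lambda$. Integrating Eq. (25) then gives

$$e^{-C\epsilon}\le\frac{|E_m-E_n|+h^2}{|E^0_m-E^0_n|+h^2}\le e^{C\epsilon}. \tag{26}$$

By (i), the clean spacings are at least of order $h$. The levels thus remain simple and ordered.

*Proof of Theorem 1.* By Sec. III.C, Eq. (26) holds for the potential cut off at radius $\rho$. Now switch on the remaining tail, which lies in $r>\rho$. Exponential localization requires only (a). The Hellmann–Feynman formula therefore bounds each further shift by $C\epsilon h^{-1}e^{-2\gamma\rho}$. For $\rho_0=3/(2\gamma)$ this is $O(\epsilon h^2)$, and Eq. (8) follows. The hypotheses (5) are translation invariant, so the result holds at every $\mathbf R$. ∎

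Theorem 3 also applies without any smallness assumption. Let $V$ and $\Delta_1$ be fixed smooth functions of compact support, and set $d=\epsilon=1$. Suppose that $1-2V-x\cdot\nabla V>0$. Suppose also that, for every $\lambda$, the zeros of $W$ at $E=0$ form one curve $L_0(\theta)$ on which $\partial_LW\ne0$.

Conditions (a)–(c) then follow by compactness, and Eq. (26) gives a minigap of order $\omega_0$. Here the potential is of order $E_F$, which is $(k_F\xi)^2$ times the spacing that it preserves.

## V. Effects of Impurities on the Forces

We now prove Theorem 2. In this section $h$ is fixed, and constants may depend on it.

### A. No Friction

At zero temperature every transition in Eq. (7) connects a negative level to a positive one. By Theorem 1 it costs at least $\omega_0(1-C\epsilon)$. Hence $J$ vanishes below this frequency, and $\eta=0$ at every position in every sample. The close approaches of levels behind the Landau–Zener friction of Refs. [8–11] do not occur.

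### B. No Effect on the Mean Transverse Force

With $G=(H-i\omega)^{-1}$, the curvature (6) can be written as

$$\Omega_{ab}=i\int\frac{d\omega}{2\pi}\,\mathrm{Tr}\,\big(G^2\,\partial_aH\;G\;\partial_bH\big). \tag{27}$$

This follows by performing the integral in an eigenbasis. Theorem 1 provides a gap that is uniform in $\mathbf R$ and in the disorder. The kernel of $G$ therefore decays exponentially, with uniform constants [17]. The local traces in Eq. (27) fall off as $\omega^{-2}$.

To define the traces, we switch off the displacement of $\Delta_0$ smoothly at a large radius and then send that radius to infinity. Each quantity differentiated with respect to the disorder below contains a localized perturbation. It is thus independent of this regularization.

Divide $V$ and $U$ into unit cells by a smooth partition of unity, and switch on the cells one at a time. Every intermediate configuration satisfies Eq. (5), with the $C_\alpha$ enlarged by fixed factors. Theorem 1 therefore applies throughout.

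Let $s$ be the coupling of the cell at $x_0$. The Berry curvature is a closed two-form, so

$$\partial_sB=-\left(\partial_X\Omega_{sY}-\partial_Y\Omega_{sX}\right). \tag{28}$$

We need the right-hand side when $l=|\mathbf R-x_0|$ is large. Write

$$\Delta_0(x-\mathbf R)=e^{i\vartheta}\,[1+z(x,\mathbf R)],\qquad\vartheta=\arg(x_0-\mathbf R).$$

For $j=0,1,2$,

$$|\nabla_{\mathbf R}^{\,j}z|\le C\,(1+|x-x_0|)^3\,l^{-1-j}.$$

This is Taylor's theorem for $|x-x_0|<l/2$, and it is trivial elsewhere.

Remove the constant phase $\vartheta$ by the rotation $e^{i\vartheta\tau_z/2}$. Then compare $G$ with the Green function at $z=0$ by the resolvent identity. The latter describes the vortex-free sample, which is gapped by Eq. (A1). Exponential decay absorbs the powers of $|x-x_0|$, and Eq. (27) gives

$$\Omega_{sj}=\Omega^{\rm bulk}_{s\vartheta}\,\partial_j\vartheta+r_j,\qquad r_j=O(l^{-2}),\qquad\nabla_{\mathbf R}\,r_j=O(l^{-3}). \tag{29}$$

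In the vortex-free sample $\partial_\vartheta P=\frac i2[\tau_z,P]$. The derivative $\partial_sP$ connects only occupied to empty states, so

$$\Omega^{\rm bulk}_{s\vartheta}=-\tfrac12\,\mathrm{Tr}\,(\tau_z\,\partial_sP)=-\tfrac12\,\partial_sN ,$$

where $N$ is the electron number.

The leading term of Eq. (29) has no curl away from $x_0$, and $\vartheta$ winds by $2\pi$ around a large circle. Equation (28) and Stokes' theorem now give

$$|\partial_sB(\mathbf R)|\le\frac{C}{(1+l)^3},\qquad\int\partial_sB(\mathbf R)\,d^2R=\pi\,\partial_sN . \tag{30}$$

Had the gap closed for some $(\mathbf R,s)$, the second relation could have acquired quantized corrections. Theorem 1 excludes them.

Let $B_\ell$ be the coefficient when only the cells within radius $\ell$ are present, and let $\delta N_\ell$ be the electron number they add. Summing Eq. (30) and using (ii), we obtain the exact sum rule

$$\int\left[B_\ell(\mathbf R)-\pi n_0\right]d^2R=\pi\,\delta N_\ell . \tag{31}$$

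The first bound in Eq. (30) is summable over cells, so $B_\ell(\mathbf R)$ converges to the coefficient $B(\mathbf R)$ of the infinite medium. Summing this bound over cells and positions on opposite sides of the circle gives

$$\int_{|\mathbf R|<\ell}|B-B_\ell|\,d^2R+\int_{|\mathbf R|>\ell}|B_\ell-\pi n_0|\,d^2R=O(\ell\ln\ell).$$

Exponential decay in the vortex-free sample gives $\delta N_\ell=\int_{|x|<\ell}(n-n_0)\,d^2x+O(\ell)$. Substituting both estimates in Eq. (31) proves Eq. (9).

### C. Occupied Core Levels

Let the levels with $|E^0|\le E_1/2$ have arbitrary occupations that stay fixed during the motion. The rest of the spectrum is in its ground state. By Theorem 1, each of these levels is separated from all other states by at least a constant times $h$. So $J$ still vanishes at low frequency, and $\eta=0$.

Changing the occupation of level $n$ by $\delta\nu_n$ changes $B$ by $-\delta\nu_n\Omega^{(n)}_{XY}$, where $\Omega^{(n)}$ is the curvature of that level. In the clean system $\psi_n$ depends on $x-\mathbf R$, and an integration by parts gives

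$$\Omega^{(n)}_{XY}=-2\,\mathrm{Im}\,\langle\partial_X\psi_n|\partial_Y\psi_n\rangle=0 .$$

Now scale all of the disorder by $\lambda$. The level stays isolated, so $\Omega^{(n)}_{\lambda X}$ and $\Omega^{(n)}_{\lambda Y}$ are bounded uniformly in $\mathbf R$. By the analogue of Eq. (28), the integral of $\Omega^{(n)}_{XY}$ over a disc of radius $\ell$ is $O(\ell)$. Equation (9) is unchanged, which completes the proof of Theorem 2. ∎

The allowed occupations include a thermal core with $\omega_0\ll k_BT\ll\Delta_\infty$, apart from the exponentially small population of states outside the window.

## VI. Experiments and Limitations

The results concern films and layers whose disorder varies slowly on the scale of the Fermi wavelength. In such a sample the tunneling minigap should be nearly independent of vortex position, and the core should not absorb below $\omega_0$ at low temperature. Once pinning is overcome, the flux-flow Hall angle can be large even when the normal-state resistivity implies $\omega_0\tau_{tr}\ll1$.

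The theorems have the following limits.

- They are asymptotic in $k_F\xi$. We have not evaluated the constants, and we do not claim that the exponent $1/3$ or the logarithm in Eq. (5) is optimal.
- The pair potential is prescribed. It may be smoothly disordered, but self-consistency is not imposed.
- The system is two-dimensional and neutral, the response is linear in the velocity, and inelastic relaxation is omitted.
- Point impurities are not covered. Some smoothness is necessary, since such impurities nearly close the minigap [9,10].

## VII. Conclusions

The transport time does not by itself determine the forces on a vortex. Smooth disorder can scatter electrons much faster than the core states precess while leaving a single closed precession orbit at each low energy.

Under the conditions of Sec. III, that orbit gives neighboring levels nearly equal velocities with respect to the disorder strength. Particle–hole symmetry then keeps the minigap open. For disorder obeying Eq. (5), the linear friction vanishes and the mean transverse force is the full Magnus force, in a regime where $\omega_0\tau_{tr}\to0$.

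## Appendix: Localization and Operator Estimates

*Localization.* For $\Phi$ supported in $r>r_0$,

$$\|H\Phi\|^2=h^{-2}\|K\Phi\|^2+\|D\Phi\|^2+h^{-1}\langle\Phi|\tau_z[K,D]|\Phi\rangle .$$

Here $h^{-1}[K,D]=-i\nabla D\cdot\hat p+O(h/d)$. The definition of $K$ gives $\|\hat p\Phi\|\le\|K\Phi\|+1.1\|\Phi\|$. Using (a), for small $h$,

$$\|H\Phi\|^2\ge\tfrac12h^{-2}\|K\Phi\|^2+\tfrac14\|\Phi\|^2 . \tag{A1}$$

The spectrum in $|E|<1/2$ is therefore discrete. Without a vortex, Eq. (A1) holds for all $\Phi$.

Let $\psi$ be a normalized eigenfunction with $|E|\le1/4$, and put $\Phi=\chi_0e^F\psi$. The cutoff $\chi_0$ vanishes for $r<r_0$ and equals 1 for $r>r_0+1$. The function $F$ is a bounded smooth approximation to $\gamma r$, with $|\nabla F|\le\gamma$ and uniformly bounded second derivatives.

Since $(H-E)\Phi=[H,\chi_0e^F]\psi$,

$$\|(H-E)\Phi\|\le C(\gamma+h)\left(\|\Phi\|+\|\hat p\Phi\|\right)+C .$$

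By Eq. (A1), the left side is at least a constant times $\|\Phi\|+\|\hat p\Phi\|$. For small $\gamma$ and $h$ it follows that $\|\Phi\|\le C$. Letting $F\to\gamma r$ gives $\|e^{\gamma r}\psi\|\le C$, uniformly in $h$.

*Symbol calculus.* We use the standard results for symbols with $|\partial^\alpha a|\le C_\alpha d^{-|\alpha|}$, where $d\ge h^q$ and $q<1/2$ [18]. Their Weyl operators are bounded uniformly in $h$. Products have the expansion

$$ab+\frac{h}{2i}\{a,b\}+\cdots .$$

The term of order $j$ contains $h^j$ and $j$ derivatives of each factor. The remainder after $j$ terms is $O((h/d^2)^j)$ in norm. Each bound involves finitely many derivatives. The term $\hat p^2$ in $K$ contributes only through second order.

To allow the polynomial growth in Eq. (11), split a symbol smoothly into pieces supported in the shells $j-1\le r\le j+1$. Each piece obeys the standard estimates with constants polynomial in $j$.

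The Weyl kernel of a piece vanishes unless $|x+y|/2\ge j-1$, and hence unless one of $|x|,|y|$ is at least $j-1$. Multiplication by the local operator $H$ preserves this property, so the remainders share it. The expectation of any such operator in $\psi$ is bounded by its norm times $Ce^{-\gamma j}$.

The sum over shells therefore converges. This proves $\langle a\rangle=O(A)$ for $a\in\mathcal T(A)$. It also justifies the expansions of Sec. IV.A, which are linear in the symbol and can be summed shell by shell.
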